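\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Ex}{\mathbb{E}}

\title{Canonical Cut Hierarchy via a Short Reduction to Max-Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran and Sagar showed that the canonical cut hierarchy of a graph with polynomially bounded capacities can be computed in randomized almost linear time, by a reduction to max-flow. We give a short proof of their theorem. It keeps their random sequence of spanning trees, but the reduction needs no dynamic trees, no heavy-light decomposition and no theory of finest Lagrangian optima. The bound on the number of max-flows is unchanged. The bounds on the network size and on the remaining work improve by a logarithmic factor and hold in the worst case.
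\end{abstract}

\section{Introduction}

Maximum flow can now be computed in almost linear time \cite{CKL22,BCK23}, and so can anything that reduces to a few max-flows of near-linear size. Two such reductions appeared recently: one for directed global minimum cut \cite{FLSW26} and, building on it, one for the canonical cut hierarchy \cite{CS26}. The hierarchy determines the strength, the arboricity, the tree packing number and the principal partition sequence of a graph. This paper gives a short proof of the second reduction.

To define the hierarchy, consider an undirected graph $G=(V,E,c)$ with positive integer capacities. Parallel edges are allowed and loops are discarded. Write $\delta(\Pi)$ for the set of edges joining different parts of a vertex partition $\Pi$. The \emph{strength} $\beta(G)$ is the least value of $c(\delta(\Pi))/(|\Pi|-1)$ over partitions with at least two parts. Among the partitions attaining it, exactly one has the most parts \cite{CFL25}. The \emph{canonical cut hierarchy} is a tree of vertex sets with root $V$ and singleton leaves. A node $S$ with $|S|\ge2$ has label $\beta(G[S])$, and its children are the parts of this partition of $G[S]$. If $G$ is disconnected, the root thus has label $0$ and the components as children. The output consists of the labels and the child pointers.

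We compute the hierarchy through the \emph{Lagrangian problem}: given a graph with $n$ vertices and positive edge weights $q$, find a vertex partition minimizing
\[
 \cost(\Pi):=n-|\Pi|+q(\delta(\Pi)).
\]
The one-part partition is allowed. For $q=c/\lambda$, this is the same as minimizing $c(\delta(\Pi))-\lambda(|\Pi|-1)$.

\subsection{Previous Work}

\paragraph{Polynomial-time algorithms.}
Flow-based algorithms for strength go back to Cunningham \cite{Cun85}. Narayanan \cite{Nar91} and Kolmogorov \cite{Kol10} gave algorithms for the principal partition sequence, which carries the same information as the hierarchy. The reciprocals of the labels are Thorup's ideal loads \cite{Tho07}. For polynomially bounded capacities, Cen, Fleischmann, Li, Li and Panigrahi \cite{CFL25} obtained the hierarchy and the loads in $nm^{1+o(1)}$ time.

\paragraph{Almost linear-time algorithms.}
Fleischmann, Li, Saranurak and Wang \cite{FLSW26} solved directed minimum cut by repeatedly improving a random arborescence with a max-flow. Chandrasekaran and Sagar \cite{CS26} adapted this method to the Lagrangian problem and derived the hierarchy from it. Theirs is the only earlier proof of this result that we know. Later papers construct tree packings \cite{FSWZ26} and forest partitions \cite{GHJ26} in almost linear time. Those results concern unit capacities and use minimum-cost flow.

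\subsection{Our Results}

We prove the following form of \cite[Theorem 1.1]{CS26}.

\begin{theorem}\label{thm:main}
Let $G$ have $n\ge2$ vertices, $m$ edges and positive integer capacities of total $W$. Let $L:=1+\lceil\log_2((W+1)(n-1)^2)\rceil$ and $\eta\in(0,1)$. A randomized algorithm computes the canonical cut hierarchy of $G$ with probability at least $1-\eta$, and every run obeys these bounds.
\begin{enumerate}
\item It makes $O(L\log(nL/\eta))$ max-flow calls. Each network has $O(m+n)$ vertices, $O((m+n)\log n)$ arcs, and positive integer capacities at most $(n(W+1))^{O(1)}$.
\item It performs $O((m+n)\log n\,\log(m+n)\,L\log(nL/\eta))$ other arithmetic operations.
\item It takes $(m+n)^{1+o(1)}$ time when the capacities are polynomially bounded in $m+n$ and $\eta=n^{-a}$ for a constant $a>0$.
\end{enumerate}
\end{theorem}

The original statement has $\log^2 n$ in place of $\log n$ in the first two items, and it bounds the work only in expectation. We derive Theorem~\ref{thm:main} from an algorithm for the Lagrangian problem. Any optimum partition will do; we never need the finest one.

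\begin{theorem}\label{thm:lag}
Let $H$ be a graph with $n\ge2$ vertices, $m$ edges and positive weights $q$, and let $D$ be a positive integer such that $Dq$ is integral. For $\eta\in(0,1)$, a randomized algorithm returns a partition that has minimum cost with probability at least $1-\eta$. It runs for $O(\log(n/\eta))$ rounds. A round consists of $O((m+n)\log n\,\log(m+n))$ arithmetic operations and one max-flow call, on a network with $O(m+n)$ vertices, $O((m+n)\log n)$ arcs, and capacities in $\{D,nD\}\cup\{Dq_e:e\in E(H)\}$.
\end{theorem}

\subsection{Technical Overview and AI Disclosure}

\paragraph{Packings and covers.}
The algorithm for Theorem~\ref{thm:lag} maintains a tree $T$ on the vertex set. One max-flow gives a maximum fractional packing of edge exchanges for $T$, together with a dual cover. A cover yields a partition that costs no more, so the value of the packing is at least the optimum cost. We use this inequality twice. If the parts of an optimum partition $\Pi^*$ are connected in $T$, it is an equality, and the partition from the cover is optimal. For arbitrary $T$, it shows that the packing puts weight at least $n-|\Pi^*|$ on edges inside the parts of $\Pi^*$. No tree has more edges there.

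\paragraph{Updating the tree.}
We sample edges from the packing, add them to $T$, split the union into two trees, and keep one at random. With exact sampling, this would halve the expected number of edges that $T$ lacks inside the parts. We ask only that \emph{some} tree of the sequence lacks none. Until that happens the number is at least $1$, so an additive error of $1/4$ per round is harmless. We may therefore truncate the packing to $O(\log(m+n))$ bits, whatever the capacities are, and sample by repeated halving.

\paragraph{The hierarchy from edge loads.}
We compute one number per edge, its ideal load, by a binary search on all edges at once. One optimum partition answers all the comparisons of a step. Kruskal's algorithm then turns the loads into the hierarchy.

\paragraph{Comparison to known techniques.}
The tree-sampling framework is not ours. The exchange network, the split into two trees (Lemma~\ref{lem:two}) and the halving of an excess come from \cite{FLSW26}, in the undirected form given in \cite{CS26}. The dummy edges, the partition read off the cut, and the bisection of the Lagrangian parameter are also in \cite{CS26}. Our contribution is to replace the machinery around these ideas.

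\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.13\textwidth}p{0.44\textwidth}p{0.32\textwidth}}
\hline
Step & In \cite{CS26} & Here\\
\hline
Network & heavy-light decomposition, segment trees, and a correspondence between the cuts of two networks & dyadic intervals of depth in one network\\
Recovery & two arc-by-arc analyses of cuts & weak duality for covers\\
Rounding & an augmented network and exact unbiased rounding with dynamic trees \cite{KP15} & truncation and halving\\
Hierarchy & uniqueness of finest optima, perturbation, uncrossing of partitions, splicing of hierarchies, and batching of recursive flow calls & one loop on one graph, with arbitrary optima\\
\hline
\end{tabular}
\end{center}

The replacements use known elementary tools. Lemma~\ref{lem:segments} combines two folklore devices, dyadic intervals and the choice of a sparse residue class of depths. The halving is Gabow's Euler split \cite{Gab76}, with multiplicities handled as by Alon \cite{Alo03}; Cohen \cite{Coh95} rounds flows in a similar way. Lemma~\ref{lem:loads} is known \cite{Tho07,CFL25}. Lemma~\ref{lem:split} is a form of Fujishige's decomposition step for lexicographically optimal bases \cite{Fuj80}, and simultaneous binary search is familiar from parametric minimum cuts \cite{Hoc01}. We prove every lemma that we use.

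\paragraph{AI Disclosure.}
This paper, including its proofs, was written by an AI system.

\subsection{Preliminaries}

In Sections~\ref{sec:network}--\ref{sec:lag}, $H=(V,E)$ and $q$ are as in Theorem~\ref{thm:lag}, $\opt$ is the minimum cost, and $r\in V$ is a fixed root. A \emph{tree} is any tree with vertex set $V$. Its edges are objects distinct from the edges of $H$ and may join any two vertices. For a tree $T$ and an edge $e$, let $P_T(e)$ be the set of edges on the path of $T$ between the ends of $e$. We say that $T$ \emph{respects} $\Pi$ if each part of $\Pi$ induces a connected subgraph of $T$. A tree has at most $n-|\Pi|$ edges inside the parts of $\Pi$, with equality exactly when it respects $\Pi$.

Besides the max-flow min-cut theorem, we rely on two published results. The second is used only for item 3 of Theorem~\ref{thm:main}.

\begin{theorem}[Edmonds \cite{Edm73}, Tarjan \cite{Tar76}]\label{thm:tarjan}
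Suppose that in a directed multigraph with $M$ arcs, at least two arcs enter each nonempty vertex set that avoids $r$. Then there are two arc-disjoint spanning arborescences rooted at $r$, and they can be found deterministically in $O(M\log M)$ time.
\end{theorem}

\begin{theorem}[van den Brand et al.\ \cite{BCK23}]\label{thm:flow}
In a network with $M$ arcs and integer capacities polynomially bounded in $M$, an integral maximum flow can be found deterministically in $M^{1+o(1)}$ time.
\end{theorem}

\section{An exchange network and its properties}\label{sec:network}

Fix a tree $T$. This section describes what one max-flow tells us about $T$. Later sections use only packings and covers, and never look inside the network.

\begin{definition}
An \emph{exchange} is a triple $(v,e,f)$ in which $e\in E$, the vertex $v\ne r$ is an end of $e$, and $f\in P_T(e)$.

A \emph{packing} gives nonnegative weights to the exchanges so that the total weight is at most $1$ for each fixed $v$, at most $q_e$ for each fixed $e$, and at most $1$ for each fixed $f$. Its \emph{value} is the sum of all weights.

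A \emph{cover} consists of sets $U\subseteq V\setminus\{r\}$, $C\subseteq E$ and $J\subseteq E(T)$ such that each exchange $(v,e,f)$ has $v\in U$, $e\in C$ or $f\in J$. Its \emph{value} is $|U|+q(C)+|J|$.
\end{definition}

Charging each exchange to an element that covers it shows that no packing has a larger value than any cover.

\begin{lemma}\label{lem:network}
One max-flow call as in Theorem~\ref{thm:lag} and $O((m+n)\log^2n)$ operations yield a packing and a cover of the same value $\nu(T)$. The packing is given as a list of $O((m+n)\log n)$ weighted exchanges.
\end{lemma}

To keep the network small, we assemble all tree paths from a few shared pieces.

\begin{lemma}\label{lem:segments}
There is a family of at most $2n$ paths of $T$, called segments, with these properties. Each tree edge is a segment, each longer segment is the union of two segments of half its length, and each $P_T(e)$ with $e\in E$ is the union of $O(\log n)$ segments. The family and these decompositions can be computed in $O((m+n)\log n)$ time.
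\end{lemma}

\begin{proof}
Measure depth from $r$. Choose an integer $b$ such that, for each $0\le j\le\log_2n$, at most $n/2^j$ vertices have depth congruent to $b$ modulo $2^j$. To do so, fix the binary digits of $b$ from the lowest upward, each time taking the less populated of the two residue classes. A segment is a path of $2^j$ edges that runs toward $r$ from a vertex whose depth is congruent to $b$ modulo $2^j$. There are at most $\sum_j n/2^j\le2n$ segments. Those with $j=0$ are the tree edges, and both halves of any other segment are segments.

Split $P_T(e)$ at the lowest common ancestor of the ends of $e$. Along either side, depth minus $b$ sweeps an integer interval of length less than $n$. This interval is a union of $O(\log n)$ dyadic intervals $[i2^j,(i+1)2^j]$, and each of them corresponds to a segment. With a table of $2^j$-th ancestors, the common ancestor and the segments take $O(\log n)$ time per edge.
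\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
The network has a source $s$, a sink $t$, a node for each $v\ne r$, nodes $e^-$ and $e^+$ for each $e\in E$, and a node for each segment. It has arcs
\[
 s\to v\ \text{ of capacity }1,\qquad
 e^-\to e^+\ \text{ of capacity }q_e,\qquad
 f\to t\ \text{ of capacity }1,
\]
for all $v\ne r$, $e\in E$ and $f\in E(T)$. It also has \emph{connecting arcs} of capacity $n$: from each non-root end of $e$ to $e^-$, from $e^+$ to the segments that make up $P_T(e)$, and from each longer segment to its two halves. We multiply the capacities by $D$ for the max-flow call and divide the flow by $D$ afterwards.

The network is acyclic, and its paths have $O(\log n)$ arcs. An $s$--$t$ path uses exactly one arc of each displayed kind, and the triples $(v,e,f)$ that arise this way are exactly the exchanges. Decompose a maximum flow by repeatedly following arcs of positive flow from $s$ to $t$ and subtracting the bottleneck. Each path empties an arc, so this gives a packing of the stated length in the stated time.

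Read a minimum cut off the residual network. It contains no connecting arc, because the arcs out of $s$ have total capacity $n-1$. Since it meets every $s$--$t$ path, its arcs form a cover. The value of this cover equals the flow value.
\end{proof}

\section{Optimal partition from a cover}\label{sec:recover}

Let $(U,C,J)$ be the cover from Lemma~\ref{lem:network}. Let $\Pi_T$ be the partition of $V$ into the connected components of the edge set $J\cup\{ru:u\in U\}$. It takes $O(n)$ time to compute.

\begin{lemma}\label{lem:recover}
Every tree $T$ satisfies $\opt\le\cost(\Pi_T)\le\nu(T)$. If $T$ respects an optimum partition, then $\Pi_T$ is optimal.
\end{lemma}

\begin{proof}
The edge set defining $\Pi_T$ has at most $|U|+|J|$ edges, so $n-|\Pi_T|\le|U|+|J|$. Consider $e\in E\setminus C$. All exchanges through $e$ are covered, so either $P_T(e)\subseteq J$ or both ends of $e$ lie in $U\cup\{r\}$. In both cases $e$ lies inside a part. Hence $\delta(\Pi_T)\subseteq C$, and $\cost(\Pi_T)\le|U|+|J|+q(C)=\nu(T)$.

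Suppose that $T$ respects an optimum partition $\Pi^*$, and let $J^*$ be the $n-|\Pi^*|$ tree edges inside its parts. Every edge $e$ inside a part has $P_T(e)\subseteq J^*$. So $(\emptyset,\delta(\Pi^*),J^*)$ is a cover of value $\opt$, which gives $\nu(T)\le\opt$.
\end{proof}

\section{Improving the tree}\label{sec:update}

Fix an optimum partition $\Pi^*$, unknown to the algorithm. For a multiset $X$ of edges, let $\inn(X)$ count those with both ends in one part of $\Pi^*$. The \emph{excess} of a tree $T$ is
\[
 z(T):=n-|\Pi^*|-\inn(T).
\]
It is an integer in $[0,n)$, and it vanishes exactly when $T$ respects $\Pi^*$. The goal of this section is the following update.

\begin{lemma}\label{lem:update}
Given $T$ and the packing from Lemma~\ref{lem:network}, we can sample a tree $T'$ with
\[
 \Ex[z(T')]\le\tfrac12z(T)+\tfrac14
\]
in $O((m+n)\log n\,\log(m+n))$ operations.
\end{lemma}

Call a set of exchanges a \emph{matching} if no two of them have the same $v$ or the same $f$. We first sample a matching and then turn it into a tree.

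\begin{lemma}\label{lem:round}
From a packing listed as at most $M$ weighted exchanges, where $M\ge n$, we can sample a matching in $O(M\log M)$ operations. A listed exchange of weight $y$ belongs to it with probability at least $y-1/(2M)$.
\end{lemma}

\begin{proof}
Let $K$ be the least power of two with $K\ge2M$. Take $\lfloor Ky\rfloor$ copies of each listed exchange $(v,e,f)$ of weight $y$, and view each copy as an edge between $v$ and $f$. This gives a bipartite multigraph on $V\setminus\{r\}$ and $E(T)$ with maximum degree at most $K$.

Colour the copies red and blue as follows. Divide the copies of each listed exchange equally between the colours, leaving at most one over. At each node, pair up the leftover copies that meet it, leaving at most one unpaired. Each leftover copy is in at most one pair on either side, so the pairs link these copies into paths and even cycles. Colour them alternately. A node of degree $d$ now has at most $\lceil d/2\rceil\le K/2$ copies of each colour.

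Keep one colour class, chosen by a fair coin, and repeat with $K/2$ in place of $K$. After $\log_2K$ steps a matching remains, and each copy has survived with probability $1/K$. At most one copy of an exchange survives, so the exchange is chosen with probability $\lfloor Ky\rfloor/K\ge y-1/(2M)$. If we store multiplicities, each step takes $O(M)$ operations.
\end{proof}

\begin{lemma}[\cite{FLSW26,CS26}]\label{lem:two}
Let $v\mapsto f_v$ be a bijection from $V\setminus\{r\}$ to $E(T)$. For each $v\ne r$, let $e_v$ be an edge at $v$, not necessarily in $H$, with $f_v\in P_T(e_v)$. Let $F$ be the multiset of the edges $e_v$. Then $E(T)\uplus F$ can be partitioned into two trees in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Direct $T$ away from $r$, and direct each $e_v$ toward $v$. Let $S\subseteq V\setminus\{r\}$ be nonempty. Each of $T$ and $F$ has exactly $|S|$ arcs with head in $S$. If $T[S]$ is disconnected, then at most $|S|-2$ arcs of $T$ lie inside $S$. If $T[S]$ is connected, then $|S|-1$ arcs of $T$ lie inside $S$, and so do at most $|S|-1$ arcs of $F$, because each such $e_v$ has its own edge $f_v$ in $T[S]$. In both cases at least two arcs enter $S$. Theorem~\ref{thm:tarjan} gives two disjoint spanning arborescences, and together they use all $2n-2$ arcs.
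\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
\emph{Algorithm.} Sample a matching by Lemma~\ref{lem:round}. For each of its exchanges $(v,e,f)$, set $e_v:=e$ and $f_v:=f$. Extend $v\mapsto f_v$ arbitrarily to a bijection from $V\setminus\{r\}$ to $E(T)$. For each newly assigned $v$, let $e_v$ be a dummy edge joining $v$ to the end of $f_v$ that is farther from $v$ in $T$; then $f_v\in P_T(e_v)$. Apply Lemma~\ref{lem:two}, and let $T'$ be one of the two trees, chosen by a fair coin.

\emph{Correctness.} The exchanges with $e\in\delta(\Pi^*)$ have total weight at most $q(\delta(\Pi^*))$. By Lemma~\ref{lem:recover}, the others have total weight at least
\[
 \nu(T)-q(\delta(\Pi^*))\ \ge\ \opt-q(\delta(\Pi^*))\ =\ n-|\Pi^*|.
\]
Lemma~\ref{lem:round} loses at most $1/2$ in total, so $\Ex[\inn(F)]\ge n-|\Pi^*|-\frac12$. The claim follows from $\Ex[\inn(T')]=\frac12(\inn(T)+\Ex[\inn(F)])$.

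\emph{Run-time.} The work is dominated by Lemma~\ref{lem:round} with $M=O((m+n)\log n)$.
\end{proof}

\section{Solving the Lagrangian problem}\label{sec:lag}

We now repeat the update and keep the best partition seen.

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
\emph{Algorithm.} Let $T_0$ be any tree, and let $R:=\lceil\log_{4/3}(n/\eta)\rceil$. For $i=0,\dots,R$, apply Lemma~\ref{lem:network} to $T_i$, record $\Pi_{T_i}$, and obtain $T_{i+1}$ from Lemma~\ref{lem:update} with fresh coins. Return the cheapest recorded partition.

\emph{Correctness.} Let $Z_i:=z(T_i)$ if all of $z(T_0),\dots,z(T_i)$ are positive, and let $Z_i:=0$ otherwise. If $Z_i=0$, then $Z_{i+1}=0$. Otherwise $Z_i\ge1$, and Lemma~\ref{lem:update} gives
\[
 \Ex[Z_{i+1}\mid T_0,\dots,T_i]\le\tfrac12Z_i+\tfrac14\le\tfrac34Z_i.
\]
Hence $\Pr[Z_R\ne0]\le\Ex[Z_R]\le(3/4)^Rn\le\eta$. When $Z_R=0$, some $T_i$ with $i\le R$ respects $\Pi^*$, and $\Pi_{T_i}$ is optimal by Lemma~\ref{lem:recover}.

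\emph{Run-time.} There are $R+1=O(\log(n/\eta))$ rounds. Lemmas~\ref{lem:network} and~\ref{lem:update} bound the work in each, and evaluating a cost takes $O(m+n)$ operations.
\end{proof}

\section{Canonical cut hierarchy by binary search}\label{sec:cch}

We return to the graph $G=(V,E,c)$ of Theorem~\ref{thm:main}. If $E$ is empty, the hierarchy is a root labelled $0$ with $n$ leaves, so assume that it is not. Section~\ref{sec:loads} relates the edge loads to the Lagrangian problem. Sections~\ref{sec:algo}--\ref{sec:time} prove Theorem~\ref{thm:main}.

\subsection{Properties of the loads}\label{sec:loads}

For an internal node $S$ of the hierarchy, let $\beta_S$ be its label, $\Pi_S$ its set of children, and $E_S$ the set of edges joining different children of $S$. The sets $E_S$ partition $E$. The \emph{load} of $e\in E_S$ is
\[
 \ell_e:=\frac1{\beta_S}=\frac{|\Pi_S|-1}{c(E_S)}.
\]
If $E_S$ is nonempty, then $\beta_S>0$, so $G[S]$ is connected and $c(E_S)\ge|\Pi_S|-1$. Each load is therefore a fraction in $(0,1]$ with denominator at most $W$. Put $x_e:=\ell_ec_e$ and $E_{\le t}:=\{e:\ell_e\le t\}$ for $t>0$. These quantities always refer to $G$.

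Let $H$ be any graph with edge set $E$, and let $\rk_H(A)$ be the largest size of a forest of $H$ contained in $A\subseteq E$. Call $A$ \emph{tight} if $x(A)=\rk_H(A)$. Call $H$ \emph{consistent} if $x(A)\le\rk_H(A)$ for all $A\subseteq E$ and every set $E_{\le t}$ is tight. Rank is additive over connected components. So in a consistent graph, a set is tight exactly when its intersection with every component is tight.

For a partition $\Pi$ of $V(H)$, let $H/\Pi$ be the graph obtained by shrinking each part to a vertex and keeping the edges $\delta(\Pi)$. Let $H*\Pi$ be the disjoint union of $H/\Pi$ and the graphs $H[S]$ for $S\in\Pi$, with isolated vertices deleted. Its edge set is again $E$. A cycle of $H$ either stays inside a part, or its crossing edges form a closed trail in $H/\Pi$. Hence
\begin{equation}\label{eq:forest}
 \text{every forest of $H*\Pi$ is a forest of $H$.}
\end{equation}

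\begin{lemma}\label{lem:loads}
\begin{enumerate}
\item Labels strictly increase from an internal node to its internal children.
\item The components of $(V,E_{\le t})$ with at least two vertices are the maximal internal nodes with label at least $1/t$.
\item The graph $G$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an internal child $S'$ of $S$ has $\beta_{S'}\le\beta_S$. Replacing $S'$ by its children gives a partition of $S$ with more parts than $\Pi_S$ and with ratio at most $\beta_S$. This contradicts the choice of $\Pi_S$ and proves part 1.

By part 1, $E_{\le t}$ is the union of the edge sets of the graphs $G[S]$ over the maximal internal nodes $S$ with $\beta_S\ge1/t$. These graphs are disjoint, and they are connected because their strengths are positive. This proves part 2. Summing $x(E_{S'})=|\Pi_{S'}|-1$ over the internal nodes $S'\subseteq S$ gives $x(E(G[S]))=|S|-1$ for each such $S$. So $E_{\le t}$ is tight.

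Now let $A\subseteq E$, and let $S$ be an internal node with $\beta_S>0$. Suppose that the edges $A\cap E_S$ form $j$ components on the vertex set of $G[S]/\Pi_S$. These components partition $S$ into $j$ parts. The edges between the parts lie in $E_S\setminus A$ and have capacity at least $\beta_S(j-1)$. Therefore
\[
 x(A\cap E_S)\le(|\Pi_S|-1)-(j-1)=|\Pi_S|-j,
\]
which is the size of a spanning forest of $A\cap E_S$ in $G[S]/\Pi_S$. Applying \eqref{eq:forest} to each $G[S]$ from the leaves upward shows that the union of these forests is a forest of $G$. Summing over $S$ gives $x(A)\le\rk_G(A)$.
\end{proof}

The next lemma is one step of the binary search, with $\theta_e$ as the current guess for $\ell_e$.

\begin{lemma}\label{lem:split}
Let $H$ be consistent, and let $\theta\in\mathbb{Q}_{>0}^E$ be constant on each component of $H$. Let $\Pi$ be any optimum partition of $H$ for the weights $q_e=\theta_ec_e$. Then:
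\begin{enumerate}
\item each part of $\Pi$ induces a connected subgraph of $H$;
\item $\ell_e\ge\theta_e$ for $e\in\delta(\Pi)$, and $\ell_e\le\theta_e$ for all other edges;
\item the graph $H*\Pi$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A:=E\setminus\delta(\Pi)$. Since $\rk_H(A)\le|V(H)|-|\Pi|$, we have
\begin{equation}\label{eq:chain}
 \cost(\Pi)\ \ge\ \rk_H(A)+q(E\setminus A)\ \ge\ x(A)+q(E\setminus A)\ \ge\ \sum_{e\in E}\min\{x_e,q_e\}.
\end{equation}
The set $A_0:=\{e:\ell_e\le\theta_e\}$ agrees on each component with some $E_{\le t}$, so it is tight. The partition into the components of $(V(H),A_0)$ therefore costs at most $x(A_0)+q(E\setminus A_0)=\sum_e\min\{x_e,q_e\}$. As $\Pi$ is optimal, all three inequalities in \eqref{eq:chain} are equalities. The first gives part 1, the third gives part 2, and the second says that $A$ is tight.

By part 1, $H/\Pi$ is $H$ with $A$ contracted. So for every $X\subseteq E$,
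\begin{align*}
 \rk_{H*\Pi}(X)&=\rk_H(X\cap A)+\rk_H(X\cup A)-\rk_H(A)\\
 &\ge x(X\cap A)+x(X\cup A)-x(A)=x(X).
\end{align*}
Also $\rk_{H*\Pi}(X)\le\rk_H(X)$ by \eqref{eq:forest}, so tight sets remain tight. This proves part 3.
\end{proof}

\subsection{Algorithm}\label{sec:algo}

\begin{enumerate}
\item Let $H$ be $G$ without its isolated vertices. Set $\theta_e:=1/2$ for all $e\in E$.
\item For $i=1,\dots,2L$:
\begin{enumerate}
\item Run Theorem~\ref{thm:lag} on $H$, with weights $q_e=\theta_ec_e$ and error probability $\eta/(2L)$, to get a partition $\Pi$.
\item Increase $\theta_e$ by $2^{-i-1}$ for each $e\in\delta(\Pi)$, and decrease it by $2^{-i-1}$ for each other edge.
\item Replace $H$ by $H*\Pi$.
\end{enumerate}
\item For each component $Q$ of $H$, assign the load $(|V(Q)|-1)/c(E(Q))$ to all its edges.
\item Start with $V$ as a set of isolated vertices, each a leaf. Insert the edges of $G$ in increasing order of load, all edges of equal load $t$ together. For each component newly formed at load $t$, create a node with label $1/t$ whose children are the components that were merged into it. If several components remain at the end, put them under a root labelled $0$.
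\end{enumerate}

\subsection{Correctness}

Each call in step 2 uses fresh coins, so all $2L$ calls return optimum partitions with probability at least $1-\eta$. Assume that they do. We claim that at the start of iteration $i$,
\[
 H\text{ is consistent},\qquad
 \theta\text{ is constant on each component of }H,\qquad
 |\ell_e-\theta_e|\le2^{-i}\text{ for all }e.
\]
For $i=1$, this follows from Lemma~\ref{lem:loads} and $0<\ell_e\le1$. Parts 3 and 2 of Lemma~\ref{lem:split} carry the first and third statements to the next iteration. By part 1, the edges of a component of $H*\Pi$ come from a single component of $H$. Either all of them cross $\Pi$ or none does, so the second statement is preserved too.

After the last iteration, the loads of two edges in one component $Q$ differ by at most $2^{-2L}<1/W^2$. Loads have denominators at most $W$, so all edges of $Q$ have the same load $\ell$. The set $E=E_{\le1}$ is tight, and hence so is $E(Q)$. That is, $\ell\cdot c(E(Q))=|V(Q)|-1$, and step 3 assigns the true loads.

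By parts 1 and 2 of Lemma~\ref{lem:loads}, the components first formed at load $t$ are exactly the nodes with label $1/t$, and the components merged into such a node are its children. The only possible node with label $0$ is the root of a disconnected graph. So step 4 returns the canonical cut hierarchy.

\subsection{Runtime}\label{sec:time}

These bounds hold whether or not the calls succeed. The graph $H$ always has $m$ edges, no loops and no isolated vertices. By \eqref{eq:forest}, its rank is at most $n-1$, so it has fewer than $2n$ vertices. In each call, every $\theta_e$ is a multiple of $2^{-2L}$ in $(0,1)$. Hence $0<q_e\le W$, and we may take $D=2^{2L}=(n(W+1))^{O(1)}$. By Theorem~\ref{thm:lag}, the $2L$ calls run for $O(L\log(nL/\eta))$ rounds in total, on networks as in item 1 of Theorem~\ref{thm:main}.

Steps 1, 2(b), 2(c) and 3 take $O(m+n)$ operations each time they run. Step 4 takes $O((m+n)\log(m+n))$ operations, using sorting and union-find. Together with the work in the rounds, this gives item 2.

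Under the hypotheses of item 3, we have $L=O(\log(m+n))$, and there are $O(\log^2(m+n))$ rounds. Pad each network to at least $m+n$ arcs and solve it by Theorem~\ref{thm:flow}. The flows are integral, so all capacities, weights and loads have $O(\log(m+n))$ bits. The total time is $(m+n)^{1+o(1)}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
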